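\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\forallst{\forall^{\mathrm{st}}}
\newcommand\existst{\exists^{\mathrm{st}}}
\newcommand\st{\mathrm{st}}
\newcommand\hyp{\mathrm{hyper}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\R{\mathcal{R}}
\newcommand\almost[1]{\forall^{#1}}
\newcommand\HIP{\mathsf{HIP}_{\forall^{\mathrm{st}}}}
\newcommand\HAC{\mathsf{HAC}^{\mathrm{st}}}

\begin{document}
\title{Nonstandard Dialectica \\ and generic witnesses in the filter topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-20pt}
\begin{abstract}
\noindent
Hadzihasanovic and van den Berg proved that the five characteristic principles of the \emph{nonstandard Dialectica} interpretation hold in Moerdijk's topos of sheaves over filters: four of them constructively, and the fifth given the axiom of choice. We give a simpler proof of this theorem, under the same hypotheses. It starts from the forcing clauses and rests on one elementary construction, which adjoins to a filter a \emph{generic witness} of a formula. This construction yields overspill, underspill, non-classical realisation and independence of premise, and also the \L o\'s theorem that the original proof takes as given. The same argument applies to the de-herbrandised topos.
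\end{abstract}

\tableofcontents

\section{Introduction}
Nonstandard arithmetic can be given a constructive meaning in two ways: by translating its proofs, or by building a model.

The first way was taken by van den Berg, Briseid and Safarik \cite{BBS}. Following Nelson \cite{Nelson}, they added a standardness predicate to Heyting arithmetic in all finite types, and defined a functional interpretation, \emph{nonstandard Dialectica}, which eliminates it again. The second way is older. In 1995, Moerdijk \cite{Moerdijk} found a nonstandard model of arithmetic with full transfer in a topos $\mathcal{N}$ of sheaves over Blass's category of filters \cite{Blass}. Palmgren developed analysis in this topos and established an idealisation principle for it \cite{Palmgren97, Palmgren98}, and Butz described its first order logic as part of a general theory of filter completions \cite{Butz}. Syntactic variants of the model are studied in \cite{MP, AH}.

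Hadzihasanovic and van den Berg \cite{HB} connected the two approaches. They characterised nonstandard Dialectica by five principles: sequence overspill, sequence underspill, non-classical realisation, herbrandised independence of premise, and herbrandised choice. Their main theorem states that the first four hold in $\mathcal{N}$ over a constructive metatheory, and that the fifth holds if the metatheory has the axiom of choice. Our purpose is to prove this result, Theorem \ref{thm:main} below, more simply.

The proof in \cite[Section 3]{HB} imports two results from Moerdijk and Palmgren, a \L o\'s theorem for internal formulae and a description of the external quantifiers, and then treats the principles separately. Two of them account for most of the work. Underspill is deduced from overspill through an auxiliary lemma. Independence of premise is proved, following Butz, in lattices of subsheaves; this uses infinite meets in the category of filters, coverings by representables, the stability of epimorphisms, and the passage from epimorphic families back to covers.

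We need none of these tools. The relevant hypotheses are all conjunctions of internal conditions on an element $y$. To impose such conditions over a filter on a set $C$, we add them to the base of a filter on pairs $(u,y)$ with $u \in C$. The second projection then satisfies the conditions, and every other element that satisfies them is a restriction of this one. A statement about all witnesses, at all later stages, thus becomes a statement about one \emph{generic} witness at one stage. Overspill and underspill follow by inspecting a base set, and realisation and independence of premise become two cases of one short argument. The case of a single condition gives the steps for $\to$, $\forall$ and $\exists$ in the \L o\'s theorem. As a result, we assume only the definition of the model and the forcing clauses that are valid over any site.

Particular cases of the construction are known. The filters that we obtain for overspill and for realisation are the ones used in \cite{HB}, and our argument for choice is the one given there. That meets of internal predicates are representable, and that existential quantification distributes over filtered meets, are ideas found in Butz's work \cite{Butz}; Lemma \ref{lem:generic} is an elementary forcing version of them. Our contribution is to prove this lemma \emph{first}, directly from the definitions, and to let it carry both the \L o\'s theorem and the four constructive principles.

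Section \ref{sec:setting} recalls the principles and the model, and Section \ref{sec:generic} contains the proof. Section \ref{sec:U} adapts it to the second topos of \cite{HB}; we do not revisit the purely proof-theoretic results of that paper. Section \ref{sec:conclusions} sums up.

\section{The principles and the model} \label{sec:setting}
We reason intuitionistically, and use the axiom of choice only where we say so. As usual, questions of size are settled by taking $\mathbf{Set}$ to be a fixed universe of sets.

\subsection{The language $\mathcal{L}_\st$}
Let $\mathcal{L}$ be a many sorted first order language with an interpretation in $\mathbf{Set}$. We use the same name for a symbol and its interpretation. Types need not be inhabited, or have decidable equality. With each type $S$ comes the type $S^*$ of finite sequences, and the relation $x \in s$, ``$x$ is an entry of $s$''. We treat this relation as atomic; by Proposition \ref{prop:los}, an internal definition of it would do equally well. For the choice principles, we also need the types $S \to T$ of all functions, with application.

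\begin{itemize} \item[] \textbf{Notation.} We write $r \cdot s$ for concatenation, and $r \subseteq s$ for $\forall x \in r \, (x \in s)$. If $f = \langle f_1, \ldots, f_n \rangle$ has type $(S \to T^*)^*$, then $f[x] := f_1(x) \cdot \ldots \cdot f_n(x)$.
\end{itemize}

The language $\mathcal{L}_\st$ has an additional predicate $\st(x)$ at each type, and $\forallst$, $\existst$ are the quantifiers relativised to it. The letters $\varphi, \psi, \chi$ stand for \emph{internal} formulae, that is, formulae of $\mathcal{L}$, and $\Phi, \Psi, \Theta$ for arbitrary ones. For $s : S^*$, put $\hyp(s) := \forallst x : S \, (x \in s)$.

\begin{dfn}
The \emph{characteristic principles} of nonstandard Dialectica are
\begin{align*}
	\mathsf{OS}^*: & \quad \forallst s:S^* \, \varphi(s) \to \exists s:S^* \, (\hyp(s) \land \varphi(s))\;, \\
	\mathsf{US}^*: & \quad \forall s:S^* \, (\hyp(s) \to \varphi(s)) \to \existst s:S^* \, \varphi(s)\;, \\
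	\mathsf{NCR}: & \quad \forall y \, \existst z \, \Psi(y,z) \to \existst t \, \forall y \, \exists z \in t \, \Psi(y,z)\;, \\
	\HIP: & \quad (\forallst x \, \varphi(x) \to \existst z \, \Psi(z)) \to \existst t \, (\forallst x \, \varphi(x) \to \exists z \in t \, \Psi(z))\;, \\
	\HAC: & \quad \forallst x \, \existst z \, \Psi(x,z) \to \existst f \, \forallst x \, \exists z \in f[x] \, \Psi(x,z)\;,
\end{align*}
where $x:S$, $y:T$, $z:Z$, $t:Z^*$ and $f:(S \to Z^*)^*$. The formulae may have further free variables, which are not assumed to be standard.
\end{dfn}

\subsection{Filters and forcing}
\begin{dfn}
A \emph{filter} $\F$ on a set $C$ is given by a family $(\F_i)_{i \in I}$ of subsets of $C$, its \emph{base sets}, such that $I$ is inhabited and the intersection of any two base sets contains a base set. Base sets may be empty. We write
\begin{equation*}
	\almost{\F} u \, P(u) \quad \text{for} \quad \exists i \in I \, \forall u \in \F_i \, P(u)\;,
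\end{equation*}
and say that $P$ holds for \emph{almost all} $u$. This quantifier commutes with finite conjunctions.

A \emph{morphism} $\beta : \G \to \F$ is a function from a base set of $\G$ to $C$ such that $\almost{\G} v \, (\beta v \in \F_i)$ for every $i$. Functions that agree almost everywhere define the same morphism. A set $S$ is regarded as the filter whose only base set is $S$, and morphisms $\F \to S$ are called \emph{germs}.

A finite family $\{\beta_k : \G_k \to \F\}_{k=1}^n$, with $n \geq 0$, is a \emph{cover} if, whenever $B_k$ is a base set of $\G_k$ for each $k$, we have $\almost{\F} u \, (u \in \beta_1 B_1 \cup \ldots \cup \beta_n B_n)$.
\end{dfn}

Let $\F|P$ be the filter with base sets $\{u \in \F_i \mid P(u)\}$. We shall use two immediate properties of covers.
\begin{enumerate}[label=(C\arabic*)]
	\item If $\{\beta_k : \G_k \to \F\}$ is a cover, and $\almost{\G_k} v \, P(\beta_k v)$ for each $k$, then $\almost{\F} u \, P(u)$.
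	\item If $\almost{\F} u \, (P_1(u) \lor \ldots \lor P_n(u))$, then the inclusions $\F|P_k \to \F$ form a cover.
\end{enumerate}
For (C1), take $B_k$ to be a base set on which $P(\beta_k v)$ holds. For (C2), given indices $i_1, \ldots, i_n$, note that almost all $u$ lie in every $\F_{i_k}$ and satisfy some $P_k$.

\begin{dfn}
The topos $\mathcal{N}$ consists of the sheaves for these covers \cite{Moerdijk}. A type $S$ is interpreted by the representable sheaf of germs with values in $S$, and the symbols of $\mathcal{L}$ are interpreted through the Yoneda embedding. The predicate $\st$ is the subsheaf of germs that take finitely many values.
\end{dfn}

\begin{itemize} \item[] \textbf{Notation.} A formula \emph{over} $\F$ has germs on $\F$ as parameters. An element $a \in S$ also denotes the constant germ with value $a$. For $\beta : \G \to \F$, we write $\Phi^\beta$ for the formula over $\G$ obtained by composing the parameters with $\beta$. If $\varphi$ is internal, $\varphi_u$ is the statement about sets obtained by evaluating its parameters at $u$. We may suppose that these are defined on all of $C$, since cutting $C$ down to a base set gives an isomorphic filter.
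\end{itemize}

Sheaf semantics \cite[Section VI.7]{MM} now reads as follows. The first two clauses restate the interpretation, and we count $\top$ as atomic.
\begin{itemize}
	\item[$\triangleright$] For $\varphi$ internal and atomic, $\F \Vdash \varphi$ iff $\almost{\F} u \, \varphi_u$.
	\item[$\triangleright$] $\F \Vdash \st(\alpha)$ iff $\almost{\F} u \, (\alpha u \in s)$ for some $s \in S^*$.
	\item[$\triangleright$] $\F \Vdash \bot$ iff the empty family covers $\F$.
	\item[$\triangleright$] $\F \Vdash \Phi \land \Psi$ iff $\F \Vdash \Phi$ and $\F \Vdash \Psi$.
	\item[$\triangleright$] $\F \Vdash \Phi \lor \Psi$ iff there is a cover $\{\beta_k : \G_k \to \F\}$ such that each $\G_k$ forces $\Phi^{\beta_k}$ or forces $\Psi^{\beta_k}$.
	\item[$\triangleright$] $\F \Vdash \Phi \to \Psi$ iff $\G \Vdash \Phi^\beta$ implies $\G \Vdash \Psi^\beta$, for all $\beta : \G \to \F$.
	\item[$\triangleright$] $\F \Vdash \forall y:T \, \Phi(y)$ iff $\G \Vdash \Phi^\beta(\gamma)$ for all $\beta : \G \to \F$ and $\gamma : \G \to T$.
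	\item[$\triangleright$] $\F \Vdash \exists y:T \, \Phi(y)$ iff there are a cover $\{\beta_k : \G_k \to \F\}$ and germs $\gamma_k : \G_k \to T$ such that $\G_k \Vdash \Phi^{\beta_k}(\gamma_k)$ for each $k$.
\end{itemize}
As over any site, forcing is \emph{monotone}: if $\F \Vdash \Phi$, then $\G \Vdash \Phi^\beta$ for every $\beta : \G \to \F$. It is also \emph{local}: if $\G_k \Vdash \Phi^{\beta_k}$ for all members of a cover, then $\F \Vdash \Phi$. A formula \emph{holds} in $\mathcal{N}$ if every filter forces it, for all values of the parameters.

Constants are standard, so they can instantiate $\forallst$ and witness $\existst$. In the other direction, we need the following part of \cite[Lemma 3.3]{Palmgren97}.

\begin{lem} \label{lem:st}
Let $\Phi(x)$ be a formula over $\F$, with $x : S$.
\begin{enumerate}[label=(\alph*)]
	\item $\F \Vdash \forallst x \, \Phi(x)$ if and only if $\F \Vdash \Phi(a)$ for all $a \in S$.
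	\item If $\F \Vdash \existst x \, \Phi(x)$, then $\F \Vdash \exists x \in s \, \Phi(x)$ for some $s \in S^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $\F$ forces every $\Phi(a)$. Let $\beta : \G \to \F$, and let $\gamma : \G \to S$ take its values almost everywhere in $\langle a_1, \ldots, a_n \rangle$. By (C2), the filters $\G|(\gamma v = a_k)$ cover $\G$. Each forces $\Phi^\beta(\gamma)$ by monotonicity, so $\G$ does by locality. The converse is instantiation.

(b) We are given a cover with witnesses $\gamma_1, \ldots, \gamma_n$, whose values lie almost everywhere in sequences $s_1, \ldots, s_n$. Keep the cover and the witnesses, and put $s := s_1 \cdot \ldots \cdot s_n$.
\end{proof}

\section{Generic witnesses} \label{sec:generic}

\subsection{The construction}
\begin{dfn}
Let $\F$ be a filter on $C$, and $\Theta(y)$ a formula over $\F$, with $y : T$. A filter $\R = (\R_j)_{j \in J}$ on $C \times T$ \emph{presents} $\Theta$ if, for all $\beta : \G \to \F$ and $\gamma : \G \to T$,
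\begin{equation} \label{eq:presents}
	\G \Vdash \Theta^\beta(\gamma) \quad \text{iff} \quad \almost{\G} v \, \R_j(\beta v, \gamma v) \text{ for every } j \in J\;.
\end{equation}
In that case, let $\F[\R]$ be the filter on $C \times T$ with base sets
\begin{equation*}
	\{ (u,y) \mid u \in \F_i \land \R_j(u,y) \}\;, \qquad (i,j) \in I \times J\;.
\end{equation*}
It has projections $\pi : \F[\R] \to \F$ and $\eta : \F[\R] \to T$. We call $\eta$ the \emph{generic witness} of $\Theta$.

We allow $y$ to be absent. Then $T$ is a one-point set, and quantifiers over $y$ are omitted.
\end{dfn}

By the form of the base sets,
\begin{equation} \label{eq:almost}
	\almost{\F[\R]} (u,y) \, P(u,y) \quad \text{iff} \quad \almost{\F} u \, \forall y \, (\R_j(u,y) \to P(u,y)) \text{ for some } j \in J\;.
\end{equation}

\begin{lem} \label{lem:generic}
Suppose that $\R$ presents $\Theta$, and let $\Psi(y)$ be any formula over $\F$. Then:
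\begin{enumerate}[label=(\alph*)]
	\item $\F \Vdash \forall y \, (\Theta(y) \to \Psi(y))$ if and only if $\F[\R] \Vdash \Psi^\pi(\eta)$;
	\item $\F \Vdash \exists y \, \Theta(y)$ if and only if $\almost{\F} u \, \exists y \, \R_j(u,y)$ for every $j \in J$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (\ref{eq:presents}) says that $\G \Vdash \Theta^\beta(\gamma)$ exactly when $v \mapsto (\beta v, \gamma v)$ is a morphism $\G \to \F[\R]$. The identity is a morphism, so $\F[\R] \Vdash \Theta^\pi(\eta)$.

(a) The left-hand side means that $\G \Vdash \Psi^\beta(\gamma)$ for all pairs $\beta, \gamma$ with $\G \Vdash \Theta^\beta(\gamma)$. One such pair is $\pi, \eta$, and every other is obtained by composing it with a morphism $\G \to \F[\R]$. The claim follows by monotonicity.

(b) If $\Theta$ has witnesses on a cover $\{\beta_k : \G_k \to \F\}$, then (\ref{eq:presents}) gives $\almost{\G_k} v \, \exists y \, \R_j(\beta_k v, y)$ for all $j$ and $k$, and (C1) applies. Conversely, $\pi$ maps the base set of index $(i,j)$ onto $\{u \in \F_i \mid \exists y \, \R_j(u,y)\}$, which by assumption contains almost all $u$. So $\{\pi\}$ is a cover, and $\eta$ is a witness on it.
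\end{proof}

Presentations with a single base set give the \L o\'s theorem of Moerdijk and Palmgren \cite[Lemma 2.1]{Moerdijk}, \cite[Theorem 1]{Palmgren98}.

\begin{prop} \label{prop:los}
For every internal formula $\varphi$ over $\F$, we have $\F \Vdash \varphi$ if and only if $\almost{\F} u \, \varphi_u$.
\end{prop}
\begin{proof}
By induction on the formula, for all filters and parameters at once. Atomic formulae, $\bot$ and $\land$ are immediate. For $\lor$, use (C1) from left to right, and (C2) from right to left.

Suppose that the claim holds for $\varphi(y)$ and $\psi(y)$. For $\varphi$, this says that the single set $\{(u,y) \mid \varphi_u(y)\}$ is a presentation $\R$ of $\varphi$. So Lemma \ref{lem:generic}.(b) is the claim for $\exists y \, \varphi$. Moreover, Lemma \ref{lem:generic}.(a), the claim for $\psi$, and (\ref{eq:almost}) give
\begin{align*}
	\F \Vdash \forall y \, (\varphi(y) \to \psi(y)) \quad & \text{iff} \quad \almost{\F[\R]} (u,y) \, \psi_u(y) \\
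	& \text{iff} \quad \almost{\F} u \, \forall y \, (\varphi_u(y) \to \psi_u(y))\;.
\end{align*}
With $\varphi := \top$, this is the step for $\forall$. With $y$ absent, it is the step for $\to$.
\end{proof}

\subsection{Validity of the principles}
\begin{thm}[Hadzihasanovic and van den Berg] \label{thm:main}
The principles $\mathsf{OS}^*$, $\mathsf{US}^*$, $\mathsf{NCR}$ and $\HIP$ hold in $\mathcal{N}$. If the metatheory satisfies the axiom of choice, then $\HAC$ holds in $\mathcal{N}$ as well.
\end{thm}
\begin{proof}
Let $\chi$ and $\psi$ be internal formulae over a filter $\F$. Then $\chi(y) \land \forallst x:S \, \psi(x,y)$ is presented by the sets
\begin{equation} \label{eq:R}
	\R_r := \{ (u,y) \mid \chi_u(y) \land \forall x \in r \, \psi_u(x,y) \}\;, \qquad r \in S^*\;.
\end{equation}
Indeed, they form a filter, as $S^*$ is inhabited and $\R_{r \cdot r'} = \R_r \cap \R_{r'}$. Condition (\ref{eq:presents}) follows from Lemma \ref{lem:st}.(a) and Proposition \ref{prop:los}, because $\almost{\G}$ commutes with finite conjunctions.

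For each principle, we now assume that $\F$ forces the premise, and show that it forces the conclusion.

\begin{enumerate}[label=(\roman*)]
\item $\mathsf{OS}^*$. By (\ref{eq:R}), the formula $\hyp(s) \land \varphi(s)$ is presented by $\R_r = \{(u,s) \mid \varphi_u(s) \land r \subseteq s\}$. For each $r \in S^*$, the premise and Proposition \ref{prop:los} give $\almost{\F} u \, \varphi_u(r)$, that is, $\almost{\F} u \, \R_r(u,r)$. Apply Lemma \ref{lem:generic}.(b).

\item $\mathsf{US}^*$. The formula $\hyp(s)$ is presented by $\R_r = \{(u,s) \mid r \subseteq s\}$, so $\F[\R] \Vdash \varphi^\pi(\eta)$ by Lemma \ref{lem:generic}.(a). By Proposition \ref{prop:los} and (\ref{eq:almost}), there is $r \in S^*$ with
\begin{equation*}
	\almost{\F} u \, \forall s \, (r \subseteq s \to \varphi_u(s))\;.
\end{equation*}
Taking $s := r$, we obtain $\F \Vdash \varphi(r)$, and the constant $r$ is standard.

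\item $\mathsf{NCR}$ and $\HIP$. Both premises have the form $\forall y \, (\Theta(y) \to \existst z \, \Psi(y,z))$, where $\Theta$ has a presentation $\R$. For $\mathsf{NCR}$, $\Theta$ is $\top$. For $\HIP$, $y$ is absent and $\Theta$ is $\forallst x \, \varphi(x)$. We obtain in turn
\begin{align*}
	\F[\R] & \Vdash \existst z \, \Psi^\pi(\eta, z) && \text{by Lemma \ref{lem:generic}.(a),} \\
	\F[\R] & \Vdash \exists z \in t \, \Psi^\pi(\eta, z) \text{ for some } t \in Z^* && \text{by Lemma \ref{lem:st}.(b),} \\
	\F & \Vdash \forall y \, (\Theta(y) \to \exists z \in t \, \Psi(y,z)) && \text{by Lemma \ref{lem:generic}.(a).}
\end{align*}
The constant $t$ is standard, so it witnesses the conclusion.

\item $\HAC$. By Lemma \ref{lem:st}, for each $a \in S$ there is $t \in Z^*$ with $\F \Vdash \exists z \in t \, \Psi(a,z)$. By the axiom of choice, some function $g : S \to Z^*$ selects such a $t$ for each $a$. Put $f := \langle g \rangle$, so that $f[a] = g(a)$. Then $\F \Vdash \forallst x \, \exists z \in f[x] \, \Psi(x,z)$ by Lemma \ref{lem:st}.(a), and the constant $f$ is standard. \qedhere
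\end{enumerate}
\end{proof}

The base theory E-HA$^{\omega*}_\st$ of \cite{BBS, HB} consists of the internal axioms of extensional Heyting arithmetic in all finite types, with finite sequences; axioms stating that $\st$ respects equality, holds of closed terms, and is closed under application; and induction over the standard numbers for all formulae.

\begin{cor}
Interpret the finite types by the full type structure over $\mathbb{N}$. Then $\mathcal{N}$ is a model of $\text{\emph{E-HA}}^{\omega*}_\st + \mathsf{OS}^* + \mathsf{US}^* + \mathsf{NCR} + \HIP$, and also of $\HAC$ if the metatheory satisfies the axiom of choice.
\end{cor}
\begin{proof}
The internal axioms are true in $\mathbf{Set}$, so they hold by Proposition \ref{prop:los}. The predicate $\st$ respects equality, being a subsheaf, and closed terms denote constants. By Lemma \ref{lem:st}.(a), closure under application need only be checked for constants, where it is clear. The same lemma reduces external induction to induction on $n$ for the statement $\F \Vdash \Phi(n)$. The rest is Theorem \ref{thm:main}.
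\end{proof}

\section{Singleton covers and the topos $\mathcal{U}$} \label{sec:U}
Hadzihasanovic and van den Berg also consider the topos $\mathcal{U}$ in which only covers with exactly one member are admitted, and the standard germs are the constant ones. It corresponds to their \emph{uniform Diller-Nahm} interpretation, where the last three principles are replaced by
\begin{align*}
	\mathsf{NU}: & \quad \forall y \, \existst z \, \Psi(y,z) \to \existst z \, \forall y \, \Psi(y,z)\;, \\
	\mathsf{IP}^\st_\forall: & \quad (\forallst x \, \varphi(x) \to \existst z \, \Psi(z)) \to \existst z \, (\forallst x \, \varphi(x) \to \Psi(z))\;, \\
	\mathsf{AC}^\st: & \quad \forallst x \, \existst z \, \Psi(x,z) \to \existst g \, \forallst x \, \Psi(x,g(x))\;.
\end{align*}
In this section, falsity in internal formulae is read as an atomic formula such as $0 = 1$, as is usual in arithmetic. The convention matters, because the empty family no longer covers.

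\begin{prop}
The principles $\mathsf{OS}^*$, $\mathsf{US}^*$ and $\mathsf{IP}^\st_\forall$, for $\lor$-free $\varphi$, and the principle $\mathsf{NU}$ hold in $\mathcal{U}$. If the metatheory satisfies the axiom of choice, then $\mathsf{AC}^\st$ holds in $\mathcal{U}$ as well.
\end{prop}
\begin{proof}
The only cover constructed in Lemma \ref{lem:generic} is a singleton, so that lemma is unchanged. Hence Proposition \ref{prop:los} remains true for $\lor$-free formulae. Lemma \ref{lem:st}.(a) now follows from monotonicity alone. Lemma \ref{lem:st}.(b) becomes stronger: if $\F \Vdash \existst z \, \Psi(z)$, then $\G \Vdash \Psi^\beta(c)$ for some cover $\{\beta : \G \to \F\}$ and constant $c$, so $\F \Vdash \Psi(c)$ by locality. The proof of Theorem \ref{thm:main} therefore applies, with the single witness $c$ replacing the sequence $t$ in steps (iii) and (iv), and with $g$ itself as the witness in step (iv).
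\end{proof}

\section{Conclusions} \label{sec:conclusions}
Once the generic witness has been adjoined, each of the four constructive principles expresses one clause in the definition of the site.
\begin{enumerate}
	\item \emph{Overspill} holds because a morphism is tested for being a cover on one base set at a time.
	\item \emph{Underspill} holds because a property that is true almost everywhere is true on a single base set. Its proof does not depend on overspill.
	\item \emph{Realisation and independence of premise} hold because covers are finite. They differ only in the filter to which this fact is applied, and they lose their herbrandisation when covers are singletons.
\end{enumerate}
Choice enters once, in step (iv) of Theorem \ref{thm:main}. Some form of it is needed there: as shown in \cite[Section 3.2]{HB}, the validity of $\HAC$ in $\mathcal{N}$ implies a herbrandised axiom of choice in $\mathbf{Set}$.

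\end{document}
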